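\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\rn{\mathbb R^n}
\newcommand\rnn{\mathbb R^{n+1}}
\newcommand\rnp{\mathbb R^{n+1}_+}
\newcommand\cN{\mathcal N}
\newcommand\cM{\mathcal M}
\newcommand\Tr{\operatorname{Tr}}

\title[Robin problems via the maximal function]
{Strongly nonlinear Robin problems in the half-space via the maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Cianchi, Diebou and Slav\'ikov\'a on
the solvability, for small data, of Robin problems with Orlicz type
nonlinearities for harmonic and polyharmonic functions in a half-space. It rests
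on the observation that the nonlinear boundary term is bounded pointwise by a
small multiple of the Hardy--Littlewood maximal function of the Neumann datum.
No interpolation theorem, singular integral or product inequality in Orlicz
spaces is needed. The accompanying regularity theorems are recovered as well,
under fewer assumptions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonlinear boundary value problems in the half-space
$\rnp=\{(x,t):x\in\rn,\ t>0\}$, where $n\ge2$. Given $\cN:\R\to\R$ and
$f:\rn\to\R$, one looks for a harmonic function $u$ such that
$-\partial_tu=\cN(u)+f$ on the boundary. This is the case $m=1$ of the problem
\begin{equation}\label{P}
\begin{cases}
\Delta^m u=0 &\quad\text{in }\rnp,\\
\partial_t\Delta^k u=0,\quad 0\le k\le m-2, &\quad\text{on }\partial\rnp,\\
(-1)^m\partial_t\Delta^{m-1}u=\cN(u)+f &\quad\text{on }\partial\rnp,
\end{cases}
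\end{equation}
where $m\ge 1$ and $2m<n+1$. All these values of $m$ will be treated at once.
Throughout, $\partial\rnp$ is identified with $\rn$, and
\[
\ell=2m-1,\qquad q=\frac n{n-\ell}.
\]

For power type nonlinearities, the second-order problem is studied in
\cite{AL,FMM}, and a conformally invariant version of the higher-order problem
in \cite{SX}. Cianchi, Diebou and Slav\'ikov\'a \cite{CDS} considered functions
$\cN$ whose growth is governed by a Young function $A$, and may for instance be
exponential. They associate with $A$ an Orlicz space $L^E(\rn)$, and prove that
\eqref{P} has a weak solution whenever $f$ is small in this space. They also
show that the solution inherits additional regularity from $f$.

The existence proof in \cite{CDS}, the only one we are aware of, is a
contraction argument in an Orlicz--Sobolev space on $\rnp$. The necessary
estimates come from a characterization of the boundedness of Riesz potentials
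between Orlicz spaces, which originates in \cite{C99}, an optimal interpolation
theorem \cite{C98}, identities involving the Riesz transforms, and O'Neil's
product inequality \cite{On}. These tools are linked by a series of lemmas on
auxiliary Young functions.

Our purpose is to show that the Hardy--Littlewood maximal theorem can replace
all of them. We take as the unknown the Neumann datum $h=\cN(u)+f$. It has to
solve the equation
\begin{equation}\label{IE}
h=f+\cN(Ih)\qquad\text{in }\rn,
\end{equation}
where $I$ is the Riesz potential of order $\ell$. For functions $h$ of small norm
in $L^E(\rn)$, an inequality of Hedberg type takes the form
\[
|Ih|^q\le C\|h\|_{L^E}^{q-1}A^{-1}(\cM h),
\]
where $\cM$ is the maximal operator. The growth condition on $\cN$ reads
$|\cN(s)|\le A(|s|^q)$. Hence $A$ and $A^{-1}$ cancel, and
\begin{equation}\label{idea}
|\cN(Ih)|\le C\|h\|_{L^E}^{q-1}\cM h .
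\end{equation}
The growth of $\cN$ has disappeared from the right-hand side. Differences obey
a similar bound, and \eqref{IE} is solved by a contraction in $L^E(\rn)$. The
estimate for the derivatives of $u$ in the half-space also follows from the
maximal theorem, combined with Jensen's inequality.

Since \eqref{idea} holds pointwise, it transfers further integrability from $f$
to $h$ at no cost. As a result, the Sobolev regularity theorem of \cite{CDS}
holds without its compatibility condition between Young functions. The theorem
on classical solutions holds without any hypothesis on the derivative of $\cN$.

The reduction of \eqref{P} to an integral equation, the function $E$, and the
spaces for the solutions are taken from \cite{CDS}. Pointwise bounds for
potentials by maximal functions go back to Hedberg \cite{He}. Their Orlicz
version is due to Cianchi and Stroffolini \cite{CS}. Lemma \ref{hedberg} below
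is a form of their inequality, for which we include a short proof. Pointwise
domination is also a familiar way of solving nonlinear integral equations; see
\cite{KV}. The bounds in Lemma \ref{linear} are those of \cite{CDS}, and are
related to the estimates of \cite{HWY} for the Poisson extension. We prove them
anew, and no result from \cite{CDS} is used.

Notation and standard facts are collected in Section \ref{S:back}, and the
results are stated in Section \ref{S:main}. Section \ref{S:young} contains the
one lemma on Young functions that we need, and Section \ref{S:pot} the estimates
for potentials. Existence is proved in Section \ref{S:ex}, and regularity in
Section \ref{S:reg}.

\section{Functional background}\label{S:back}

We refer to \cite{RR} for the elementary theory of Orlicz spaces. The letter $C$
stands for positive constants which may change from line to line.

\subsection{Young functions}

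A Young function is a nontrivial, convex, left-continuous function
$\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$. Its left derivative is denoted by
$\Phi'$, and its right-continuous inverse by $\Phi^{-1}$. The quotient
$\Phi(s)/s$ is non-decreasing and does not exceed $\Phi'(s)$. In particular,
\begin{equation}\label{convex}
\Phi(\varepsilon s)\le\varepsilon\Phi(s)\qquad\text{for }0\le\varepsilon\le1 .
\end{equation}
The global conditions $\Delta_2$ and $\nabla_2$ both hold, briefly
$\Phi\in\Delta_2\cap\nabla_2$, if and only if $\Phi$ is finite and positive in
$(0,\infty)$ and there exist $1<p_0\le p<\infty$ such that
\begin{equation}\label{indices}
p_0\Phi(s)\le s\Phi'(s)\le p\,\Phi(s)\qquad\text{for }s>0 .
\end{equation}
In this case $\Phi(s)/s^{p_0}$ is non-decreasing and $\Phi(s)/s^p$ is
non-increasing.

Let $0<\alpha<n$, and let $\Phi$ be a finite-valued Young function such that
\begin{equation}\label{conv}
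\int_0\Big(\frac s{\Phi(s)}\Big)^{\frac\alpha{n-\alpha}}ds<\infty .
\end{equation}
Set
\[
H_{\Phi,\alpha}(\lambda)=\bigg(\int_0^\lambda
\Big(\frac s{\Phi(s)}\Big)^{\frac\alpha{n-\alpha}}ds\bigg)^{\frac{n-\alpha}n}
\qquad\text{for }0\le\lambda\le\infty .
\]
This function is concave and strictly increasing. The Sobolev conjugate of
$\Phi$, introduced in \cite{C97} for $\alpha=1$, is the Young function
$\Phi_{n/\alpha}=\Phi\circ H_{\Phi,\alpha}^{-1}$, understood as $\infty$ beyond the
range of $H_{\Phi,\alpha}$. We also set $\Phi_\diamond=\Phi^{\frac{n+1}n}$.

\subsection{Function spaces}

The Orlicz space $L^\Phi$ is a Banach space under the norm
\[
\|g\|_{L^\Phi}=\inf\Big\{\lambda>0:\int\Phi(|g|/\lambda)\le1\Big\}.
\]
The underlying set is $\rn$ unless another one is indicated. By \eqref{convex},
$\int\Phi(|g|)\le\|g\|_{L^\Phi}$ if $\|g\|_{L^\Phi}\le1$, and
$\|g\|_{L^\Phi}\le\max\{1,\int\Phi(|g|)\}$ for every $g$. Convergence in norm implies
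a.e.\ convergence of a subsequence, and the norm is lower semicontinuous under
a.e.\ convergence. If $\Phi\in\Delta_2$, then the dominated convergence theorem
holds in $L^\Phi$.

Let $\cM g(x)$ be the supremum of the averages of $|g|$ over the balls centered
at $x$. If $\Phi\in\Delta_2\cap\nabla_2$, then
\begin{equation}\label{max}
\int_{\rn}\Phi(\cM g)\,dx\le\kappa_\Phi\int_{\rn}\Phi(|g|)\,dx,
\qquad\text{and hence}\qquad
\|\cM g\|_{L^\Phi}\le\kappa_\Phi\|g\|_{L^\Phi},
\end{equation}
for some constant $\kappa_\Phi\ge1$. This is the classical maximal theorem
\cite[Chapter 1]{KK}. To obtain it, multiply the weak type inequality
$|\{\cM g>2\tau\}|\le C\tau^{-1}\int_{\{|g|>\tau\}}|g|\,dx$ by $\Phi'(\tau)$ and
integrate in $\tau$. Then use that
$\int_0^s\Phi'(\tau)\tau^{-1}d\tau\le C\Phi(s)/s$ and $\Phi(2s)\le C\Phi(s)$, by
\eqref{indices}.

The symbol $D^ku$ denotes the array of all derivatives of order $k$, whereas
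$\nabla^ku=\Delta^{k/2}u$ for even $k$ and $\nabla^ku=\nabla\Delta^{(k-1)/2}u$ for
odd $k$. Given Young functions $\Phi$ and $\Psi$, consider the functions on $\rnn$
which are limits of functions from $C_c^\infty(\rnn)$ in the seminorm
$\|\nabla^\ell\,\cdot\,\|_{L^\Phi(\rnn)}$, and whose trace on $\rn$ belongs to
$L^\Psi$. Their restrictions to $\rnp$ form the space
$V^{\ell,(\Phi,\Psi)}=V^{\ell,(\Phi,\Psi)}(\rnp,\rn)$ of \cite{CDS}, with the norm
\[
\|u\|_{V^{\ell,(\Phi,\Psi)}}=\|\nabla^\ell u\|_{L^\Phi(\rnp)}+\|\Tr u\|_{L^\Psi}.
\]
The space $W^{1,\Phi}(\rn)$ is normed by $\|f\|_{L^\Phi}+\|\nabla f\|_{L^\Phi}$.
Finally, $C^\ell(\overline{\rnp})$ consists of the restrictions of functions on
$\rnn$ with bounded continuous derivatives up to the order $\ell$.

\section{Main results}\label{S:main}

The following hypotheses, which are those of \cite{CDS}, are in force from now
on. There exist a finite-valued Young function $A$, with left derivative $a$,
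and positive constants $c$ and $\theta$ such that
\begin{gather}
|\cN(s)|\le A(|s|^q),\label{N1}\\
|\cN(s)-\cN(r)|\le c\,|s-r|\bigg(\frac{A(|\theta s|^q)}{|s|}
+\frac{A(|\theta r|^q)}{|r|}\bigg)\label{N2}
\end{gather}
for $s,r\in\R$, the quotients being $0$ at the origin, and
\begin{equation}\label{A}
\tfrac1c\,a(A^{-1}(2s))\le a(A^{-1}(s))\le\tfrac12\,a(A^{-1}(cs))
\qquad\text{for }s\ge0 .
\end{equation}
We may assume that $c\ge1$. Note that $\cN(0)=0$, and that $\cN$ is Lipschitz
continuous on bounded sets. The space for the datum is built upon the function
\begin{equation}\label{E}
E(s)=\int_0^{A^{-1}(s)}a(r)^{n/\ell}\,dr\qquad\text{for }s\ge0 .
\end{equation}
By Lemma \ref{young} below, $E$ is a Young function and $E_{n/\ell}$ is well
defined.

\begin{defn}\label{weak}{\bf[Weak solutions]}
A function $u\in V^{\ell,(E_\diamond,E_{n/\ell})}$ is a weak solution to \eqref{P}
if the identity
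\begin{equation}\label{weakid}
\int_{\rnp}\nabla^mu\cdot\nabla^m\varphi\,dx\,dt=\int_{\rn}h(x)\varphi(x,0)\,dx
\end{equation}
holds with $h=\cN(\Tr u)+f$, for all $\varphi\in C_c^\infty(\overline{\rnp})$
satisfying $\partial_t\Delta^k\varphi(\cdot,0)=0$ for $0\le k\le m-2$.
\end{defn}

The main theorem is the following.

\begin{thm}\label{T1}{\bf[Existence]}
Assume \eqref{N1}--\eqref{A}. There exist constants $\sigma_0,c_0>0$ such that, if
$\|f\|_{L^E}\le\sigma_0$, then \eqref{P} has a weak solution
$u\in C^\infty(\rnp)\cap V^{\ell,(E_\diamond,E_{n/\ell})}$ with
\[
\|u\|_{V^{\ell,(E_\diamond,E_{n/\ell})}}\le c_0\|f\|_{L^E}.
\]
If, moreover, $\cN(s)>0$ for $s>0$ and $f>0$ a.e., then $u>0$.
\end{thm}

The next two results refer to the solution constructed in the proof of Theorem
\ref{T1}.

\begin{thm}\label{T2}{\bf[Sobolev regularity]}
Let $F\in\Delta_2\cap\nabla_2$ be a Young function satisfying \eqref{conv} with
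$\alpha=\ell$. There exists $\sigma_1\in(0,\sigma_0)$ such that, if
$f\in L^E\cap L^F$ and $\|f\|_{L^E}\le\sigma_1$, then
$u\in V^{\ell,(F_\diamond,F_{n/\ell})}$.
\end{thm}

\begin{thm}\label{T3}{\bf[Regularity up to the boundary]}
Let $M$ be a finite-valued Young function such that
\begin{equation}\label{M}
M=E\ \text{ near }0\qquad\text{and}\qquad
\int^\infty\Big(\frac s{M(s)}\Big)^{\frac1{n-1}}ds<\infty .
\end{equation}
Then $W^{1,M}(\rn)$ is continuously embedded into $L^E$. If $f\in W^{1,M}(\rn)$
and $\|f\|_{L^E}\le\sigma_0$, in particular if $\|f\|_{W^{1,M}(\rn)}$ is small
enough, then $u\in C^\ell(\overline{\rnp})$.
\end{thm}

\begin{rem}
In the numbering of the arXiv version of \cite{CDS}, Theorem \ref{T1} contains
Theorems 3.2 and 3.13, Theorem \ref{T2} contains Theorems 3.3 and 3.14, and
Theorem \ref{T3} contains Theorems 3.5 and 3.15. The counterpart of Theorem
\ref{T2} in \cite{CDS} also requires that
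$F_{n/\ell}^{-1}/F^{-1}\le C E_{n/\ell}^{-1}/E^{-1}$. This condition fails, for
instance, when $m=1$, $E(s)=s^p$ with $1<p<n$, and $F(s)=\max\{s^p,s^{2n}\}$. The
counterpart of Theorem \ref{T3} also requires that $\cN$ be differentiable, with
a prescribed modulus of continuity for $\cN'$ near $0$.
\end{rem}

\section{An auxiliary result on Young functions}\label{S:young}

\begin{lem}\label{young}
The function $E$ is a Young function in $\Delta_2\cap\nabla_2$. It satisfies
\eqref{conv} with $\alpha=\ell$, and
\begin{equation}\label{HE}
H_{E,\ell}(\lambda)^q\le CA^{-1}(\lambda)\qquad\text{for }\lambda\ge0 .
\end{equation}
\end{lem}

\begin{proof}
A change of variables in \eqref{E} shows that $E(0)=0$ and
$E'=(a\circ A^{-1})^{n/\ell-1}$. This function is non-decreasing, and positive in
$(0,\infty)$. By \eqref{A}, $E'(s)\le CE'(s/2)$ and $E'(s/c)\le\vartheta E'(s)$,
where $\vartheta=2^{1-n/\ell}<1$. Thus
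\[
\frac{sE'(s)}{2C}\le\frac s2E'\Big(\frac s2\Big)\le E(s)
\le\frac scE'\Big(\frac sc\Big)+\Big(s-\frac sc\Big)E'(s)
\le\Big(1-\frac{1-\vartheta}c\Big)sE'(s),
\]
which is \eqref{indices} for $E$. Consequently, $H_{E,\ell}(\lambda)^q$ lies
between two positive multiples of
\[
\int_0^\lambda E'(s)^{-\frac\ell{n-\ell}}\,ds
=\int_0^\lambda\frac{ds}{a(A^{-1}(s))}=A^{-1}(\lambda)-A^{-1}(0).
\qedhere
\]
\end{proof}

\begin{rem}
The results of \cite{CDS} are also phrased with the explicit function
$\int_0^{s^q}a(r)^{n/\ell}dr=E(A(s^q))$ in the place of $E_{n/\ell}(s)$. Inequality
\eqref{HE} gives $E(A(s^q/C))\le E_{n/\ell}(s)$, so that this formulation is
covered as well.
\end{rem}

\section{Estimates for integral operators}\label{S:pot}

Since $2m<n+1$, there is a constant $\gamma>0$ such that the kernel
\[
K(X)=\gamma|X|^{\ell-n},\qquad X\in\rnn\setminus\{0\},
\]
solves $(-\Delta)^mK=2\delta_0$ in $\rnn$ \cite[Chapter V, \S1]{St}. By
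homogeneity, $|D^kK(X)|\le C_k|X|^{\ell-n-k}$. We set
\[
Th(x,t)=\int_{\rn}K(x-y,t)h(y)\,dy,\qquad
J_\alpha g(x)=\int_{\rn}\frac{|g(y)|}{|x-y|^{n-\alpha}}\,dy,
\]
and $Ih=Th(\cdot,0)$. Thus $I|h|=\gamma J_\ell h$.

We begin with the inequality of Hedberg type (cf.\ \cite{CS,He}).

\begin{lem}\label{hedberg}
Let $0<\alpha<n$, and let $\Phi$ be a finite-valued Young function satisfying
\eqref{conv}. If $\rho=\int_{\rn}\Phi(|g|)\,dx<\infty$, then
\begin{equation}\label{hed}
J_\alpha g(x)\le C\rho^{\alpha/n}H_{\Phi,\alpha}(\cM g(x))\qquad\text{for }x\in\rn .
\end{equation}
\end{lem}

\begin{proof}
Set $\beta=\alpha/n$. Let $v\in L^1(\rn)$ and $\delta>0$. Splitting the ball
$\{|y-x|<\delta\}$ into dyadic annuli gives
$J_\alpha v(x)\le C\delta^\alpha\cM v(x)+\delta^{\alpha-n}\|v\|_{L^1}$. On optimizing in
$\delta$, we obtain
\begin{equation}\label{L1}
J_\alpha v\le C\|v\|_{L^1}^\beta(\cM v)^{1-\beta},
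\qquad\text{and in particular}\qquad J_\alpha\chi_S\le C|S|^\beta
\end{equation}
for every measurable set $S$. Now let $\lambda=\cM g(x)$ and
$\mu(\tau)=|\{|g|>\tau\}|$. We may assume that $\lambda>0$. Applying \eqref{L1} to
the terms of the decomposition
$|g|=\int_0^\lambda\chi_{\{|g|>\tau\}}\,d\tau+(|g|-\lambda)_+$ yields
\[
J_\alpha g(x)\le C\int_0^\lambda\mu^\beta\,d\tau
+C\lambda^{1-\beta}\bigg(\int_\lambda^\infty\mu\,d\tau\bigg)^\beta,
\]
the last term being absent if $\lambda=\infty$. The function
$\phi(\tau)=\Phi(\tau)/\tau$ satisfies
$\int_0^\infty\phi\mu\,d\tau\le\int_0^\infty\Phi'\mu\,d\tau=\rho$. Hence, by
H\"older's inequality,
\begin{equation}\label{holder}
\int_0^\lambda\mu^\beta\,d\tau
\le\rho^\beta\bigg(\int_0^\lambda\phi^{-\frac\beta{1-\beta}}\,d\tau\bigg)^{1-\beta}
=\rho^\beta H_{\Phi,\alpha}(\lambda).
\end{equation}
Since $\phi$ is non-decreasing,
\[
\lambda^{1-\beta}\bigg(\int_\lambda^\infty\mu\,d\tau\bigg)^\beta
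\le\rho^\beta\lambda^{1-\beta}\phi(\lambda)^{-\beta}
\le\rho^\beta H_{\Phi,\alpha}(\lambda).\qedhere
\]
\end{proof}

The next lemma is the heart of the argument. It contains \eqref{idea} as the
case $\bar h=0$, $w=|h|$, $\delta=1$.

\begin{lem}\label{key}
There exist constants $\sigma_*,C_*>0$ with the following property. Assume that
$\|w\|_{L^E}\le\sigma_*$ and that $h$, $\bar h$ are measurable functions such that
\[
|h|\le w,\qquad|\bar h|\le w,\qquad|h-\bar h|\le\delta w
\]
for some $\delta>0$. Then
\[
|\cN(Ih)-\cN(I\bar h)|\le C_*\,\delta\,\|w\|_{L^E}^{q-1}\,\cM w
\qquad\text{a.e.\ in }\rn .
\]
\end{lem}

\begin{proof}
If $\|w\|_{L^E}\le1$, then $\int E(w)\,dx\le\|w\|_{L^E}$. Since $q\ell/n=q-1$,
inequalities \eqref{hed} and \eqref{HE} give
\[
(\theta Iw)^q\le\varepsilon A^{-1}(\cM w),\qquad\text{where }
\varepsilon=C\|w\|_{L^E}^{q-1}.
\]
In particular, $Iw<\infty$ a.e. Choose $\sigma_*\le1$ so small that
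$\varepsilon\le1$. We have $|Ih|\le Iw$, $|I\bar h|\le Iw$ and
$|Ih-I\bar h|\le\delta Iw$, and the function $A((\theta s)^q)/s$ is
non-decreasing. Therefore, by \eqref{N2} and \eqref{convex},
\[
|\cN(Ih)-\cN(I\bar h)|\le2c\,\delta A\big((\theta Iw)^q\big)
\le2c\,\delta A\big(\varepsilon A^{-1}(\cM w)\big)\le2c\,\delta\varepsilon\,\cM w .
\qedhere
\]
\end{proof}

It remains to deal with the linear problem.

\begin{lem}\label{linear}
Let $\Phi\in\Delta_2\cap\nabla_2$ satisfy \eqref{conv} with $\alpha=\ell$. Let
$h\in L^\Phi$ and $u=Th$. Then
$u\in C^\infty(\rnp)\cap V^{\ell,(\Phi_\diamond,\Phi_{n/\ell})}$, $\Tr u=Ih$, and
\[
\|u\|_{V^{\ell,(\Phi_\diamond,\Phi_{n/\ell})}}\le C\|h\|_{L^\Phi}.
\]
Moreover, \eqref{weakid} holds for every $\varphi$ as in Definition \ref{weak}.
\end{lem}

\begin{proof}
We may assume that $\|h\|_{L^\Phi}=1$. Then $\int\Phi(|h|)\,dx\le1$ and
$\int\Phi(\cM h)\,dx\le\kappa_\Phi$.

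\emph{Step 1: the boundary values.} By \eqref{hed},
$\Phi_{n/\ell}(|Ih|/C)\le\Phi(\cM h)$ a.e. Hence $\|Ih\|_{L^{\Phi_{n/\ell}}}\le C$.
Also, $J_\ell h$ is finite a.e., and so
$\int(1+|y|)^{\ell-n}|h(y)|\,dy<\infty$. It follows that $u$ is smooth for
$t\ne0$, that it can be differentiated there under the integral sign, and that
\[
|D^ku(x,t)|\le Cg_k(x,t),\qquad\text{where }
g_k(x,t)=\int_{\rn}|(x-y,t)|^{\ell-n-k}|h(y)|\,dy .
\]
For $0\le k\le\ell$ the exponent is at least $-n$. Thus the integral of
$|(x-y,t)|^{\ell-n-k}$ over a fixed ball in $\rnn$ is at most
$C(1+|y|)^{\ell-n}$, and $g_k\in L^1_{\rm loc}(\rnn)$.

\emph{Step 2: the derivatives of order $\ell$.} Let $U(x,s)$ be the average of
$|h|$ over the ball in $\rn$ with center $x$ and radius $s$. By Jensen's
inequality,
\[
\Phi(U(x,s))\le\min\{\Phi(\cM h(x)),\,Cs^{-n}\}.
\]
Raising this to the power $\frac{n+1}n$ and integrating in $s$, we get
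$\int_0^\infty\Phi_\diamond(U(x,s))\,ds\le C\Phi(\cM h(x))$. Thus
$\int_{\rnp}\Phi_\diamond(U)\le C$. Next, for $t>0$ we have
$|(z,t)|^{-n}\le n\int_{\max\{|z|,t\}}^\infty s^{-n-1}ds$, whence
\[
g_\ell(x,t)\le C\int_t^\infty U(x,s)\,\frac{ds}s
=C\int_1^\infty U(x,\lambda t)\,\frac{d\lambda}\lambda .
\]
By \eqref{indices}, there exists $\nu>0$ such that
$\Phi_\diamond(\lambda^\nu s)\le\lambda\Phi_\diamond(s)$ for $\lambda\ge1$. Jensen's
inequality for the probability measure $\nu\lambda^{-1-\nu}d\lambda$ on
$(1,\infty)$ now gives
\[
\int_{\rnp}\Phi_\diamond\Big(\frac{\nu g_\ell}C\Big)
\le\int_1^\infty\bigg(\int_{\rnp}\lambda\,\Phi_\diamond(U(x,\lambda t))\,dx\,dt\bigg)
\frac{\nu\,d\lambda}{\lambda^{1+\nu}}=\int_{\rnp}\Phi_\diamond(U).
\]
As $g_\ell$ is even in $t$, we conclude that
$\|g_\ell\|_{L^{\Phi_\diamond}(\rnn)}\le C$.

\emph{Step 3: approximation.} Fix $\eta\in C_c^\infty(\rnn)$ equal to $1$ near
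$0$, and set
\[
K_j(X)=\gamma\,\eta(X/j)\,(|X|^2+j^{-2})^{\frac{\ell-n}2},\qquad
u_j(x,t)=\int_{|y|<j}K_j(x-y,t)h(y)\,dy .
\]
Then $u_j\in C_c^\infty(\rnn)$. For $X\ne0$, we have $D^kK_j(X)\to D^kK(X)$ and
$|D^kK_j(X)|\le C_k|X|^{\ell-n-k}$, with $C_k$ independent of $j$. Therefore
$|D^ku_j|\le Cg_k$ and $D^ku_j\to D^ku$ for $t\ne0$, and $u_j(\cdot,0)\to Ih$ a.e.
By Steps 1 and 2 and dominated convergence, $u_j\to u$ in
$W^{\ell,1}_{\rm loc}(\rnn)$ and $D^\ell u_j\to D^\ell u$ in
$L^{\Phi_\diamond}(\rnn)$. The trace operator is continuous from
$W^{1,1}_{\rm loc}(\rnn)$ into $L^1_{\rm loc}(\rn)$, so that $\Tr u=Ih$. Thus
$u\in V^{\ell,(\Phi_\diamond,\Phi_{n/\ell})}$, with norm at most $C$.

\emph{Step 4: the weak formulation.} If $\psi\in C_c^\infty(\rnn)$, then, by
Fubini's theorem and the choice of $K$,
\[
\int_{\rnn}\nabla^mu\cdot\nabla^m\psi=\int_{\rnn}u\,(-\Delta)^m\psi
=2\int_{\rn}h(y)\psi(y,0)\,dy .
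\]
By mollification, the first and the last expression agree for every compactly
supported $\psi\in W^{m,\infty}(\rnn)$. Let $\varphi$ be as in Definition
\ref{weak}. Induction on $k$ shows that $\partial_t^{2k+1}\varphi(\cdot,0)=0$ for
$0\le k\le m-2$. Hence the even extension $\psi$ of $\varphi$ belongs to
$W^{\ell,\infty}(\rnn)\subset W^{m,\infty}(\rnn)$. For this $\psi$, the function
$\nabla^mu\cdot\nabla^m\psi$ is even in $t$, and \eqref{weakid} follows.
\end{proof}

\section{Proof of Theorem \ref{T1}: existence}\label{S:ex}

Fix $\sigma>0$ so small that
\begin{equation}\label{sigma}
3\sigma\le\sigma_*\qquad\text{and}\qquad3C_*\kappa_E(3\sigma)^{q-1}\le\tfrac12,
\end{equation}
and let $B$ be the closed ball of radius $\sigma$ about $0$ in $L^E$. Given
distinct functions $h,\bar h\in B$, apply Lemma \ref{key} with
\[
\delta=\frac{\|h-\bar h\|_{L^E}}\sigma,\qquad
w=|h|+|\bar h|+\frac{|h-\bar h|}\delta .
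\]
Since $\|w\|_{L^E}\le3\sigma$, we deduce from \eqref{max} and \eqref{sigma} that
\[
\|\cN(Ih)-\cN(I\bar h)\|_{L^E}\le C_*\kappa_E\,\delta\,(3\sigma)^q
\le\tfrac12\|h-\bar h\|_{L^E}.
\]
Set $\sigma_0=\sigma/2$, and let $\|f\|_{L^E}\le\sigma_0$. As $\cN(0)=0$, the map
$h\mapsto f+\cN(Ih)$ is a contraction of $B$ into itself. The iterates
\begin{equation}\label{picard}
h_0=0,\qquad h_{j+1}=f+\cN(Ih_j)
\end{equation}
satisfy $\|h_j\|_{L^E}\le2\|f\|_{L^E}$, and converge in $L^E$ to a solution $h$ of
\eqref{IE} which obeys the same bound. Let $u=Th$. By Lemmas \ref{young} and
\ref{linear}, $\Tr u=Ih$, so that $h=f+\cN(\Tr u)$, and $u$ is a weak solution
with the asserted smoothness and norm bound.

Finally, assume that $\cN>0$ in $(0,\infty)$ and $f>0$ a.e. By induction,
$h_j\ge f$ for $j\ge1$. Hence $h\ge f>0$ a.e., and $u>0$ because $K>0$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}: regularity}\label{S:reg}

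Lemma \ref{key}, with $\bar h=0$, shows that the iterates \eqref{picard} satisfy
\begin{equation}\label{iter}
|h_{j+1}|\le|f|+\varepsilon\cM h_j\quad\text{a.e.},\qquad\text{where }
\varepsilon=C_*(2\|f\|_{L^E})^{q-1}.
\end{equation}
Note that $\varepsilon\le\frac12$, by \eqref{sigma}.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\sigma_1\in(0,\sigma_0)$ such that
$C_*(2\sigma_1)^{q-1}\kappa_F\le\frac12$. By \eqref{iter}, \eqref{max} and
induction, $\|h_j\|_{L^F}\le2\|f\|_{L^F}$ for all $j$. A subsequence of $\{h_j\}$
converges to $h$ a.e., and therefore $h\in L^F$. It remains to apply Lemma
\ref{linear} with $\Phi=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We write $h=f+g$, where $g=\cN(Ih)$, and treat the two terms separately.

\emph{Step 1: the function $f$.} We have
$(s/E(s))^{\frac1{n-1}}\le1+(s/E(s))^{\frac\ell{n-\ell}}$. Thus \eqref{M} and Lemma
\ref{young} imply that $H_{M,1}(\infty)<\infty$. Let $f\in W^{1,M}(\rn)$ and
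$\mu(\tau)=|\{|\nabla f|>\tau\}|$. Apply \eqref{L1} and \eqref{holder}, with
$\alpha=1$ and $\lambda=\infty$, to $|\nabla f|/\|\nabla f\|_{L^M}$. This gives
\begin{equation}\label{lorentz}
\sup_{\rn}J_1(\nabla f)\le C\int_0^\infty\mu^{1/n}\,d\tau\le C\|\nabla f\|_{L^M}.
\end{equation}
For a.e.\ $x$, the value $f(x)$ differs from the average of $f$ over the unit
ball centered at $x$ by at most $CJ_1(\nabla f)(x)$ \cite[Lemma 7.16]{GT}. Hence
$\|f\|_{L^\infty}\le C\|f\|_{W^{1,M}(\rn)}$. If $M=E$ in $[0,s_0]$, then
\[
\|f\|_{L^E}\le\max\{\|f\|_{L^M},\,\|f\|_{L^\infty}/s_0\}\le C\|f\|_{W^{1,M}(\rn)},
\]
which proves the embedding. From now on, $\|f\|_{L^E}\le\sigma_0$ and constants may
depend on $f$.

\emph{Step 2: the function $g$.} By \eqref{iter} and induction,
$\|h\|_{L^\infty}\le2\|f\|_{L^\infty}$. Thus $J_\ell h$ is bounded, by \eqref{hed}, and
so is $J_{\ell-1/2}h\le C\|h\|_{L^\infty}+J_\ell h$. The elementary inequality
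\[
\big||z|^{\ell-n}-|z'|^{\ell-n}\big|\le C|z-z'|^{1/2}
\big(|z|^{\ell-n-1/2}+|z'|^{\ell-n-1/2}\big)
\]
then shows that the bounded function $Ih$ is H\"older continuous in $\rn$ with
exponent $\frac12$. Since $\cN$ is Lipschitz continuous on bounded sets, $g$ is
also bounded and H\"older continuous with exponent $\frac12$.

\emph{Step 3: the derivatives of order $2m$.} Let $t>0$. The equation
$\Delta^mK=0$ expresses $\partial_t^{2m}K$ through derivatives which involve the
variables $x_i$. Hence every derivative of $K$ of order $2m=\ell+1$ is a linear
combination of functions $\partial_{x_i}L$, where $L$ is a derivative of $K$ of
order $\ell$. Here $|L(X)|\le C|X|^{-n}$, $|\partial_{x_i}L(X)|\le C|X|^{-n-1}$, and
$\int_{\rn}\partial_{x_i}L(z,t)\,dz=0$. The boundedness of $f$ and \eqref{lorentz}
justify an integration by parts, which yields
\begin{align*}
\int_{\rn}\partial_{x_i}L(x-y,t)h(y)\,dy
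&=\int_{\rn}L(x-y,t)\,\partial_if(y)\,dy\\
&\quad+\int_{\rn}\partial_{x_i}L(x-y,t)\big(g(y)-g(x)\big)\,dy .
\end{align*}
By Step 2,
\[
|D^{2m}u(x,t)|\le C\int_{\rn}|(x-y,t)|^{-n}|\nabla f(y)|\,dy+Ct^{-1/2}.
\]
For $\delta>0$, we have
$\int_0^\delta|(z,t)|^{-n}dt\le C\min\{|z|^{1-n},\delta^{1/2}|z|^{1/2-n}\}$. Write
$|\nabla f|=\int_0^\infty\chi_{\{|\nabla f|>\tau\}}\,d\tau$, and use \eqref{L1} with
$\alpha=1$ and with $\alpha=\frac12$. We obtain
\[
\sup_{x\in\rn}\int_0^\delta|D^{2m}u(x,t)|\,dt
\le C\int_0^\infty\min\big\{\mu^{\frac1n},\,\delta^{\frac12}\mu^{\frac1{2n}}\big\}\,d\tau
+C\delta^{\frac12}.
\]
By \eqref{lorentz} and dominated convergence, the right-hand side is finite and
tends to $0$ as $\delta\to0^+$.

\emph{Step 4: conclusion.} For $t\ge1$ and $0\le k\le\ell$, we have
$|D^ku(x,t)|\le CJ_\ell h(x)\le C$. Integration in $t$ and Step 3 show that
$D^\ell u$ is bounded in $\rnp$, and that $D^\ell u(\cdot,t)$ converges uniformly as
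$t\to0^+$. Further integrations in $t$ give the same properties for the
derivatives of lower order. So all derivatives of $u$ up to the order $\ell$ are
bounded and extend continuously to $\overline{\rnp}$. The usual higher-order
reflection \cite[proof of Lemma 6.37]{GT} extends $u$ to $\rnn$ with the same
regularity, and $u\in C^\ell(\overline{\rnp})$.
\end{proof}

\end{document}
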